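\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\dist}{\operatorname{\sf dist}}
\newcommand{\est}{\operatorname{\sf est}}
\newcommand{\out}{\operatorname{\sf out}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sssp}{\textsf{SSSP}}
\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\Flood}{\textsc{Flood}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Distributed Approximation of Weighted Shortest Paths by Flooding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a weighted network with $n$ nodes and hop diameter $D$ whose links carry $O(\log n)$ bits per round. Nanongkai (STOC 2014) proved that single-source shortest paths (\sssp) can be $(1+o(1))$-approximated on such a network in $\tilde O(n^{1/2}D^{1/4}+D)$ rounds. We give a short, self-contained proof of this theorem.

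The original proof, and the simpler one of Forster and Nanongkai (FOCS 2018), depend on a subroutine that rounds the weights at many scales, searches each rounded graph from many sources, and schedules the searches to avoid congestion. We show that plain flooding does the same job if time is measured on a geometric clock. Each node forwards each source ID once, in any order, and takes the time at which it does so as its distance to that source. One short induction bounds the rounding error and the congestion together. The theorem follows by running this flood from a random sample, and again from a sample of that sample. There are no weight scales, random delays, priority rules or nearest-node shortcuts, and no message contains a distance.
\end{abstract}

\section{Introduction}

A network can compute hop distances from a source with almost no effort: the source floods a message, and each node notes when the message arrives. Weights break this method. A lightest path may have nearly $n$ edges even if the diameter $D$ is tiny, so a fast algorithm must explore many parts of the path at once. These explorations then compete for the same links.

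Nanongkai \cite{Nan14} overcame both difficulties and obtained the first $(1+o(1))$-approximation algorithm whose running time is sublinear whenever $D$ is. Much of his proof, and of the later ones, goes into making many weighted searches short and fitting them through the links together. The purpose of this paper is to show that flooding and noting the time is enough for this too.

\subsection{The Model}\label{sec:model}

We work in the synchronous \congest{} model. The network is a connected undirected graph $G$ with $n\ge2$ nodes and unweighted diameter $D$. Nodes have distinct $O(\log n)$-bit IDs, and we identify a node with its ID. Each edge has an integer weight $w(uv)\in[1,W]$, known to its endpoints, where $W=\poly(n)$. In one round a node can send $\Theta(\log n)$ bits over each incident edge. Local computation is free, and nodes know the round number.

The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.

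In $O(D)$ rounds the nodes can build a breadth-first search tree and learn $n$, $W$ and the depth of the tree, which lies in $[D/2,D]$. When a parameter below depends on $D$, the nodes use this depth instead; this changes only constants. Apart from Chernoff's bound, the only outside result we need is the textbook broadcast on this tree.

\begin{fact}[Broadcast; see \cite{Pel00}]\label{fact:broadcast}
If the nodes hold $M$ messages of $O(\log n)$ bits in total, then in $O(D+M)$ rounds all nodes can learn all the messages and finish in the same round. They need not know $M$ beforehand.
\end{fact}

\noindent(Count the messages on the tree, announce the count, and pipeline them to the root and back.)

\subsection{Problems \& Definitions}

It is convenient to work with directed graphs, viewing an edge of $G$ as two opposite edges. In a graph $H$ with positive weights, $w(P)$ is the weight of a path $P$, $\dist_H(u,v)$ is the least weight of a $u$-$v$ path, and $\dist^h_H(u,v)$ is the least weight of one with at most $h$ edges. Paths are simple, and the minimum of an empty set is $\infty$.

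\begin{definition}[Approximate \sssp]
Given a source $s$, an algorithm $\alpha$-approximates \sssp{} if every node $v$ outputs a value $\out(v)$ with $\dist_G(s,v)\le\out(v)\le\alpha\dist_G(s,v)$.
\end{definition}

Throughout, $\epsilon=1/\lceil\log_2 n\rceil$.

\begin{definition}[$h$-hop estimates]\label{def:est}
Let $A\subseteq V(H)$. Values $\est(a,v)$, for $a\in A$ and $v\in V(H)$, are \emph{$h$-hop estimates from $A$} if
\[
\dist_H(a,v)\le\est(a,v)\le(1+\epsilon)\dist_H^h(a,v).
\]
Their \emph{estimate graph} has node set $V(H)$ and an edge $av$ of weight $\est(a,v)$ whenever $a\in A$, $v\ne a$ and $\est(a,v)<\infty$.
\end{definition}

\subsection{Our Results}

We give a new proof of the main theorem of \cite{Nan14}.

\begin{theorem}[\sssp{} on general networks]\label{thm:main}
There is a distributed algorithm that, on every weighted $n$-node network of hop diameter $D$, w.h.p.\ $(1+o(1))$-approximates \sssp{} in $\tilde O(n^{1/2}D^{1/4}+D)$ rounds.
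\end{theorem}

The running time is not new, and faster algorithms are known. Our contribution is the flooding procedure of Section~\ref{sec:flood} and its analysis, which replace everything in the earlier proofs of this bound other than sampling and broadcasting. Table~\ref{tab:summary} compares the ingredients. Sections~\ref{sec:tools} and~\ref{sec:sssp} contain the complete proof.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Time & Searching the network & Solving the overlay\\
\hline
\cite{Nan14} & $\tilde O(n^{1/2}D^{1/4}+D)$ & weight scales, random delays & shortcuts, weight scales\\
\cite{HKN16} & $n^{1/2+o(1)}+D^{1+o(1)}$ & weight scales, source detection & hop set\\
\cite{BFKL21} & $\tilde O(n^{1/2}+D)$ & weight scales, scheduling & spanner, gradient descent\\
\cite{FN18} & $\tilde O(n^{1/2}D^{1/4}+D)$ & weight scales, random delays & second sample, weight scales\\
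{\bf this paper} & $\tilde O(n^{1/2}D^{1/4}+D)$ & flooding & second sample, flooding\\
\hline
\end{tabular}
\caption{Some $(1+o(1))$-approximation algorithms for \sssp{} and what they use. Each builds an overlay graph on a small set of nodes and then solves \sssp{} on it.}\label{tab:summary}
\end{table}

\subsection{Related Work}\label{sec:related}

\paragraph{Proofs of the Same Bound}
The proof in \cite{Nan14} samples an overlay graph and then shortens its shortest paths by joining each node to its nearest nodes. Forster and Nanongkai \cite{FN18} avoid these shortcuts by sampling a second time inside the overlay. Their argument also covers directed graphs, for which Ghaffari and Udwani \cite{GU15} had obtained the same bound for reachability. It is the simplest earlier proof that we know and the closest to ours, and \emph{we take the plan of sampling twice from it}. The sampling lemma is due to Ullman and Yannakakis \cite{UY91}.

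\paragraph{Bounded-Hop Distances from Many Sources}
Both \cite{Nan14} and \cite{FN18} compute $h$-hop estimates in three steps. A rounding lemma, in the tradition of Klein and Subramanian \cite{KS97}, produces one reweighted graph per distance scale. Each of these graphs is searched to bounded depth, with weights acting as delays. Finally, searches from different sources get random starting times, and a congestion lemma shows that they rarely collide. Lenzen and Patt-Shamir \cite{LP15} and Holzer and Pinsker \cite{HP15} keep the scales but replace the last step by the source detection algorithm of Lenzen and Peleg \cite{LP13}, which forwards distance--source pairs in sorted order. Our flood needs neither the scales nor any schedule.

\paragraph{Origins of the Flood}
Besides treating weights as delays, we combine two old ideas. Losing a factor $1+\delta$ per edge in order to have few distinct labels is a standard device for approximate shortest paths; see, e.g., \cite{TZ09,KL20}. The invariant that a node has forwarded either a given message or many others is the classical analysis of unweighted flooding, which goes back to Topkis \cite{Top85}. What we have not seen before is the combination, in which the label is the sending time itself, so that waiting in a queue is just more rounding error.

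\paragraph{Faster Algorithms}
Henzinger, Krinninger and Nanongkai \cite{HKN16} came within a factor $n^{o(1)}$ of the $\tilde\Omega(n^{1/2}+D)$ lower bound of \cite{DHK12}, and Becker et al.\ \cite{BFKL21} matched it up to logarithmic factors. Both add substantial machinery to the bounded-hop computation. In the streaming model, Assadi, Hoppenworth and Sundaresan \cite{AHS25} replace the gradient descent of \cite{BFKL21} by a simpler argument using a spanner and multiplicative weights. Applying it to an overlay would still require computing the overlay first.

\section{Overview}

\subsection{Tool 1: Flooding on a Geometric Clock (Details in Section~\ref{sec:flood})}

Imagine that a message takes time $w(uv)$ to cross the edge $uv$, and let $k$ sources flood their IDs. If nodes could forward everything at once, the arrival times would be the exact distances. We allow a node to send only one ID at each \emph{tick}, and we place the ticks at times $\delta,\ \delta(1+\delta),\ \delta(1+\delta)^2,\dots$. A tick can then be simulated in one round, and $\tilde O(1/\delta)$ ticks cover all distances.

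Waiting for a tick costs a factor of at most $1+\delta$, whatever the reason for the wait. On a path of $h$ edges, an ID pays this factor once per edge because it arrives between ticks. It also waits behind other IDs, but we will see that this costs only $k-1$ further factors on the whole path. So $\delta\approx\epsilon/(h+k)$ gives $h$-hop estimates in $\tilde O(h+k)$ rounds.

\subsection{Tool 2: Sampling (Details in Section~\ref{sec:sample})}

A random sample containing about a $(\log n)/h$ fraction of the nodes cuts a shortest path into pieces of at most $h$ edges. Hence $h$-hop estimates from the sample determine all distances from $s$ up to a factor $1+\epsilon$.

\subsection{Sketch of the Algorithm (Details in Section~\ref{sec:sssp})}

Suppose we can afford $\tilde O(T)$ rounds. We flood for $T$ hops from about $n/T$ sampled nodes, which reduces the problem to an overlay graph on these nodes. On the overlay we simulate a tick by a broadcast, so we can afford $T/D$ hops. This calls for a second sample of about $(n/T)/(T/D)$ nodes. Every overlay node forwards each of their IDs at most once, for a total of about $n^2D/T^3$ messages. This is at most $T$ when $T\ge n^{1/2}D^{1/4}$. Everyone hears these messages, so the rest is local computation.

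\section{Main Tools}\label{sec:tools}

In this section $H$ is a directed graph with at most $n$ nodes and real weights in $[1,W_H]$, and $h\ge1$ is an integer. Both $W_H$ and $h$ are at most $\poly(n)$.

\subsection{Flooding on a Geometric Clock}\label{sec:flood}

We describe the flood as a process in continuous time. Section~\ref{sec:sssp} simulates it on the network.

\begin{algorithm}[H]
\caption{$\Flood(H,A,h)$}\label{alg:flood}
{\bf Input:} A graph $H$ with weight bound $W_H$, a set $A$ of $k\ge1$ sources, and a hop bound $h$.

{\bf Output:} $h$-hop estimates from $A$.
\begin{algorithmic}[1]
\State Let $\delta=\epsilon/(2(h+k))$. The \emph{ticks} are the times $\delta,\ \delta(1+\delta),\ \delta(1+\delta)^2,\dots$ up to $2nW_H$.
\State Each source holds its own ID from time $0$ on.
\State At each tick, every node that holds an ID it has not yet sent picks any one such ID and sends it on all outgoing edges. An ID sent on $uv$ at time $t$ is held by $v$ from time $t+w(uv)$ on.
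\State For $v\ne a$, let $\est(a,v)$ be the time at which $v$ sends $a$, or $\infty$ if it never does. Let $\est(a,a)=0$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Flooding gives $h$-hop estimates]\label{lem:flood}
$\Flood(H,A,h)$ has $\tilde O(h+k)$ ticks and returns $h$-hop estimates from $A$. The weights of their estimate graph lie in $[1,2nW_H]$.
\end{lemma}

\begin{proof}
The number of ticks is $O(\delta^{-1}\log(nW_H/\delta))=\tilde O(h+k)$. The ID $a$ needs time at least $\dist_H(a,v)$ to reach $v$, so $\est(a,v)\ge\dist_H(a,v)$. For $v\neq a$ this is at least $1$, and no tick exceeds $2nW_H$, which gives the range of the weights.

For the upper bound, fix a path $P=\langle a=v_0,v_1,\dots,v_\ell=v\rangle$ with $1\le\ell\le h$, and let $L_j$ be the weight of its first $j$ edges. For $0\le i<k$ and $0\le j\le\ell$ define the deadline
\[
x(i,j)=(1+\delta)^{i+j}(\delta+L_j).
\]
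Since $w(P)\ge1$, the largest deadline satisfies
\begin{equation}\label{eq:last}
x(k-1,\ell)\le(1+\delta)^{k+\ell}w(P)\le e^{\epsilon/2}w(P)\le(1+\epsilon)w(P)\le 2nW_H .
\end{equation}
Call $(i,j)$ \emph{late} if, up to and including time $x(i,j)$, node $v_j$ has sent at most $i$ IDs and none of them is $a$. We claim that no pair is late. The lemma then follows from \eqref{eq:last}: there are only $k-1$ IDs other than $a$, so $v$ sends $a$ by time $x(k-1,\ell)$.

Suppose that $(i,j)$ is late, with $i+j$ as small as possible. Let $t$ be the last tick with $t\le x(i,j)$. Since $\delta\le x(i,j)\le2nW_H$, this tick exists and $t>x(i,j)/(1+\delta)$. Therefore
\begin{align}
t&>x(i-1,j)&&\text{if }i\ge1,\label{eq:i}\\
t&>x(i,j-1)+w(v_{j-1}v_j)&&\text{if }j\ge1,\label{eq:j}
\end{align}
where \eqref{eq:j} uses $L_j=L_{j-1}+w(v_{j-1}v_j)$ and $(1+\delta)^{i+j-1}\ge1$.
\begin{itemize}
\item If $v_j$ sends an ID at time $t$, then $i\ge1$ and $v_j$ sent at most $i-1$ IDs before $t$. By \eqref{eq:i}, the pair $(i-1,j)$ is late.
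\item If $v_j$ sends nothing at time $t$, then it has already sent every ID it holds. So it holds at most $i$ IDs and does not hold $a$; in particular $j\ge1$. By \eqref{eq:j}, it holds every ID that $v_{j-1}$ sent by time $x(i,j-1)$. Hence $(i,j-1)$ is late.
\end{itemize}
Both cases contradict the minimality of $i+j$.
\end{proof}

\subsection{Sampling}\label{sec:sample}

Fix $s\in V(H)$ and a large constant $C$. An \emph{$h$-sample} of $H$ contains $s$, and contains each other node independently with probability $p=\min\{1,C\ln n/h\}$. We include the proof of the following standard lemma.

\begin{lemma}[Sampling preserves distances \cite{UY91}]\label{lem:sample}
W.h.p., an $h$-sample $A$ of $H$ has size $\tilde O(1+|V(H)|/h)$, and the estimate graph $H'$ of any $h$-hop estimates from $A$ satisfies
\[
\dist_H(s,v)\le\dist_{H'}(s,v)\le(1+\epsilon)\dist_H(s,v)\qquad\text{for all }v\in V(H).
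\]
\end{lemma}

\begin{proof}
The size follows from Chernoff's bound. The first inequality holds because every edge $av$ of $H'$ has weight at least $\dist_H(a,v)$.

Before sampling, fix a shortest path from $s$ to each reachable node. These paths contain at most $n^2$ runs of $h$ consecutive nodes, and each run misses $A$ with probability at most $(1-p)^h\le n^{-C}$. So w.h.p.\ every run meets $A$. Now cut the path to $v$ at its nodes in $A$. Each piece starts in $A$ and has fewer than $h$ interior nodes, hence at most $h$ edges. Thus $H'$ has an edge between its ends whose weight is at most $1+\epsilon$ times that of the piece. Summing over the pieces gives the second inequality.
\end{proof}

\section{Algorithm on General Networks}\label{sec:sssp}

Algorithm~\ref{alg:sssp} uses the two tools first on $G$ and then on an overlay $K$. Its parameters are
\[
T=\lceil n^{1/2}D^{1/4}\rceil+D,\qquad h_1=T,\qquad h_2=\lceil T/D\rceil .
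\]

\begin{algorithm}[H]
\caption{Approximate \sssp}\label{alg:sssp}
{\bf Input:} A weighted network $G$ and a source $s$.

{\bf Output:} A value $\out(v)$ at every node $v$.
\begin{algorithmic}[1]
\State Take an $h_1$-sample $S$ of $G$ and run $\Flood(G,S,h_1)$. Call the estimates $\est_1$ and their estimate graph $G'$. The \emph{overlay} $K$ is the subgraph of $G'$ induced by $S$.
\State With fresh coins, take an $h_2$-sample $R$ of $K$. Run $\Flood(K,\{r\},h_2)$ for every $r\in R$, with weight bound $2nW$. Together these runs give $h_2$-hop estimates from $R$; call their estimate graph $K'$.
\State Every node $v$ outputs $\out(v)=\min_{a\in S}\bigl(\dist_{K'}(s,a)+\est_1(a,v)\bigr)$.
\end{algorithmic}
\end{algorithm}

\subsection{Computing the Overlay}

\begin{lemma}[Flooding the network]\label{lem:one}
Step 1 takes $\tilde O(h_1+|S|+D)$ rounds. Afterwards every node $v$ knows $\est_1(a,v)$ for all $a\in S$.
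\end{lemma}

\begin{proof}
Broadcast $S$, so that all nodes know $|S|$ and hence the ticks. Then simulate one tick per round, which needs at most one ID per edge and direction. The receiver of an ID knows the current tick and the weight of the edge, so it knows from which later tick on it holds the ID. Each node records when it sends each ID. Lemma~\ref{lem:flood} bounds the number of ticks.
\end{proof}

\subsection{Computing \sssp{} on the Overlay}

\begin{lemma}[Flooding the overlay]\label{lem:two}
Step 2 takes $\tilde O(h_2D+|R||S|)$ rounds. Afterwards every node of $G$ knows $K'$.
\end{lemma}

\begin{proof}
All the floods of Step 2 have the same $\tilde O(h_2)$ ticks, and we simulate them together, tick by tick. Whenever $u\in S$ sends the ID $r$, it broadcasts the pair $(r,u)$ to the whole network. By Lemma~\ref{lem:one}, each node of $S$ knows its incoming edges in $K$ and their weights, so it can tell whether and when this ID reaches it. By Fact~\ref{fact:broadcast}, a tick with $M$ pairs takes $O(D+M)$ rounds. No pair is sent twice, so there are at most $|R||S|$ pairs over all ticks. Finally, every node hears each pair $(r,u)$ and knows its tick, which for $u\neq r$ is the weight of the edge $ru$ in $K'$.
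\end{proof}

\subsection{Putting Everything Together (Proof of Theorem~\ref{thm:main})}

By Lemmas~\ref{lem:one} and~\ref{lem:two}, Step 3 needs no communication. Apply Lemma~\ref{lem:sample} to $G$ and then, with the outcome of Step 1 fixed, to $K$. W.h.p.\ both conclusions hold, and we assume that they do.

\paragraph{Approximation}
Every edge of $G'$ starts in $S$, so a path in $G'$ stays in $K$ except possibly for its last edge. Hence
\[
\dist_{G'}(s,v)=\min_{a\in S}\bigl(\dist_K(s,a)+\est_1(a,v)\bigr).
\]
The output is this expression with $K'$ in place of $K$. The two applications of Lemma~\ref{lem:sample} therefore give
\[
\dist_G(s,v)\le\dist_{G'}(s,v)\le\out(v)\le(1+\epsilon)\dist_{G'}(s,v)\le(1+\epsilon)^2\dist_G(s,v),
\]
and $(1+\epsilon)^2=1+o(1)$.

\paragraph{Running Time}
Since $T=O(n)$, we have $|S|=\tilde O(n/T)$ and $|R|=\tilde O(1+|S|/h_2)=\tilde O(1+nD/T^2)$. Also $h_2D\le2T$. By Lemmas~\ref{lem:one} and~\ref{lem:two}, the number of rounds is
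\[
\tilde O\Bigl(T+\frac nT+\frac{n^2D}{T^3}\Bigr).
\]
This is $\tilde O(T)=\tilde O(n^{1/2}D^{1/4}+D)$, because $T^2\ge n$ and $T^4\ge n^2D$. \qed

\paragraph{Remark}
The proof never uses the symmetry of the weights. Like that of \cite{FN18}, it therefore applies to directed graphs whose links carry messages both ways. Also, $\Flood(G,V(G),n)$ alone is a deterministic $\tilde O(n)$-round $(1+o(1))$-approximation of all-pairs shortest paths. This recovers the second upper bound of \cite{Nan14}, in the deterministic form of \cite{LP15,HP15}.

\section{Open Problems}

The factor $D^{1/4}$ comes only from the second step. The known ways of removing it are much longer than the proof above.

\begin{problem}
Is there an equally short proof of the $\tilde O(n^{1/2}+D)$ bound of \cite{BFKL21} for undirected networks?
\end{problem}

Our algorithm uses randomness only to choose the two samples.

\begin{problem}
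Can the flood itself be used to choose its sources, giving a deterministic proof of Theorem~\ref{thm:main} that is about as simple?
\end{problem}

\begin{thebibliography}{BFKL21}\small

\bibitem[AHS25]{AHS25} S.~Assadi, G.~Hoppenworth, and J.~Sundaresan. Better bounds for semi-streaming single-source shortest paths. arXiv:2507.17841, 2025.

\bibitem[BFKL21]{BFKL21} R.~Becker, S.~Forster, A.~Karrenbauer, and C.~Lenzen. Near-optimal approximate shortest paths and transshipment in distributed and streaming models. \emph{SIAM J. Comput.}, 2021. arXiv:1607.05127.

\bibitem[DHK+12]{DHK12} A.~Das~Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer. Distributed verification and hardness of distributed approximation. \emph{SIAM J. Comput.}, 2012.

\bibitem[FN18]{FN18} S.~Forster and D.~Nanongkai. A faster distributed single-source shortest paths algorithm. In \emph{FOCS}, 2018. arXiv:1711.01364.

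\bibitem[GU15]{GU15} M.~Ghaffari and R.~Udwani. Brief announcement: Distributed single-source reachability. In \emph{PODC}, 2015.

\bibitem[HKN16]{HKN16} M.~Henzinger, S.~Krinninger, and D.~Nanongkai. A deterministic almost-tight distributed algorithm for approximating single-source shortest paths. In \emph{STOC}, 2016. arXiv:1504.07056.

\bibitem[HP15]{HP15} S.~Holzer and N.~Pinsker. Approximation of distances and shortest paths in the broadcast congest clique. In \emph{OPODIS}, 2015. arXiv:1412.3445.

\bibitem[K\L20]{KL20} A.~Karczmarz and J.~\L\k{a}cki. Simple label-correcting algorithms for partially dynamic approximate shortest paths in directed graphs. In \emph{SOSA}, 2020.

\bibitem[KS97]{KS97} P.~N. Klein and S.~Subramanian. A randomized parallel algorithm for single-source shortest paths. \emph{J. Algorithms}, 1997.

\bibitem[LP13]{LP13} C.~Lenzen and D.~Peleg. Efficient distributed source detection with limited bandwidth. In \emph{PODC}, 2013.

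\bibitem[LPS15]{LP15} C.~Lenzen and B.~Patt-Shamir. Fast partial distance estimation and applications. In \emph{PODC}, 2015. arXiv:1412.7922.

\bibitem[Nan14]{Nan14} D.~Nanongkai. Distributed approximation algorithms for weighted shortest paths. In \emph{STOC}, 2014. arXiv:1403.5171.

\bibitem[Pel00]{Pel00} D.~Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.

\bibitem[Top85]{Top85} D.~M. Topkis. Concurrent broadcast for information dissemination. \emph{IEEE Trans. Software Eng.}, 1985.

\bibitem[TZ09]{TZ09} G.~Tsaggouris and C.~Zaroliagis. Multiobjective optimization: Improved FPTAS for shortest paths and non-linear objectives with applications. \emph{Theory Comput. Syst.}, 2009.

\bibitem[UY91]{UY91} J.~D. Ullman and M.~Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.}, 1991.

\end{thebibliography}

\end{document}
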